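\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{exa*}{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{res}}
\newcommand{\Cor}{\mathrm{cor}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hnr}[1]{\bar{H}^3_{nr}(F(#1),\Q/\Z(2))}

\title[The third unramified cohomology of norm one tori]{The third unramified cohomology of norm one tori for arbitrary Galois extensions}
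\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long and Wei computed the odd part of $\Hnr{W}$ for the norm one torus $W$ of an abelian extension $K/F$. We determine the whole group, including its $2$-primary part, for every finite Galois extension in any characteristic. Over local and global fields it is the direct sum of $H^3(G,K^*)$ and an explicit subquotient of $H^4(G,\Z)$, where $G$ is the Galois group. Over general fields this decomposition can fail at the prime $2$. We also give a formula for an arbitrary torus in terms of its character lattice and its splitting field.
\end{abstract}

\maketitle

\section{Introduction}

For an integral variety $X$ over a field $F$, the unramified cohomology group $H^i_{nr}(F(X),\Q/\Z(j))$ of Colliot-Th\'el\`ene and Ojanguren \cite{CTO} consists of the classes over $F(X)$ that extend to every discrete valuation ring of $F(X)/F$. Its quotient by the constant classes is denoted by $\bar H^i_{nr}(F(X),\Q/\Z(j))$. This quotient is an obstruction to stable rationality. In degree three it also enters the study of weak approximation for tori over $p$-adic function fields \cite{HSS}.

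Colliot-Th\'el\`ene \cite[p.~39]{CT95} asked for the determination of these groups when $X$ is a torus. In degree three, Blinstein and Merkurjev \cite[Proposition 5.9]{BM} attached to a flasque resolution $1\to T\to P\to S\to 1$ an exact sequence
\begin{multline*}
0\to CH^2(BT)_{tors}\to H^1(F,T^\circ)\to \Hnr{S}\\
\to H^0(F,S^2(\hat T))/\mathrm{Dec}\to H^2(F,T^\circ).
\end{multline*}
At odd primes it reduces to a direct sum decomposition. At the prime $2$ one still has to find the first term, the last map and an extension class. The first term was studied by Merkurjev \cite{Mer}, and Scavia \cite{Sca} showed that it can be nonzero. For degree four, which we do not consider, see Demarche and Long \cite{DL}.

Let $K/F$ be a finite Galois extension with group $G$, and let $W=R^{(1)}_{K/F}(\mathbb G_{m,K})$. When $G=\oplus_{i=1}^mC_i$ is abelian, with $C_i$ cyclic and $\#C_{i-1}\mid\#C_i$, Long and Wei \cite{LW} proved that
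\begin{equation}\label{eq:LW}
\Hnr{W}\{p\}\simeq H^3(G,K^*)\{p\}\oplus\bigoplus_{i=1}^{m-2}C_i\{p\}^{d_i},\qquad d_i=\binom{m-i}{2},
\end{equation}
for every odd prime $p$. They also computed the odd part when $[G,G]$ is a $2$-group. We remove both the hypothesis on $G$ and the hypothesis on $p$.

Let $\Ch(G)\subset H^4(G,\Z)$ be generated by the second Chern classes of the complex representations of $G$. Let $H^4(G,\Z)'$ be the group of classes that vanish on every subgroup of order $2$, and put
\[
D(G)=H^4(G,\Z)'/2\,\Ch(G).
\]
With $N_G=\sum_{g\in G}g$, define the $G$-module
\[
U=(K^*\oplus\Z[G])/\langle(-1,N_G)\rangle .
\]
There are natural maps $\Z[G]/2\Z N_G\to U\to\Z[G]/\Z N_G$, and $H^3$ of each outer module is $H^4(G,\Z)$. We obtain homomorphisms
\[
H^4(G,\Z)\xrightarrow{\ \iota\ }H^3(G,U)\xrightarrow{\ \rho\ }H^4(G,\Z)
\]
whose composite is multiplication by $2$. Put $H^3(G,U)'=\rho^{-1}(H^4(G,\Z)')$.

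\begin{thm*}
Let $K/F$ be any finite Galois extension, with group $G$, and let $W=R^{(1)}_{K/F}(\mathbb G_{m,K})$. Then
\[
\Hnr{W}\simeq H^3(G,U)'/\iota(\Ch(G)).
\]
In particular, for every odd prime $p$,
\[
\Hnr{W}\{p\}\simeq H^3(G,K^*)\{p\}\oplus\big(H^4(G,\Z)/\Ch(G)\big)\{p\}.
\]
Moreover, we have
\begin{equation}\label{eq:split}
\Hnr{W}\simeq H^3(G,K^*)\oplus D(G)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $F$ is a local or a global field;
\item[(b)] $F$ has characteristic $2$, or $G$ has odd order;
\item[(c)] $G$ is abelian and has no direct factor $(\Z/2^a)^3$ with $a\ge2$.
\end{itemize}
\end{thm*}

For abelian $G$, the group $D(G)$ is obtained from $\oplus_iC_i^{d_i}$ by deleting a direct factor $(\Z/2)^{\binom r3}$, where $r$ is the number of $i$ with $\#C_i\equiv2\pmod 4$. So \eqref{eq:LW} does not extend unchanged to $p=2$. For $G=\Z/16\rtimes\Z/4$ we obtain a norm one torus over $\Q_5$ with $\bar H^2_{nr}=0$ and $\bar H^3_{nr}=\Z/2$.

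In general there is an exact sequence $H^3(G,K^*)\to\Hnr{W}\to D(G)$. The first map need not be injective. For every abelian group excluded in (c), there is an extension for which the second map is not surjective. The sequence can also be short exact without being split. This is why the general formula involves $U$.

The proof passes through a formula for an arbitrary torus (Theorem \ref{thm:torus}), which also applies to the norm one tori of non-Galois extensions. It rests on Galois descent for $K_2$-cohomology, in the manner of Colliot-Th\'el\`ene and Raskind \cite{CTR} and Kahn \cite{Kahn}. Chern classes play a similar role in the work of Saltman \cite{Sal} and Peyre \cite{Pey} on Noether's problem.

\section{Preliminaries}\label{sec:pre}

Throughout, $F$ has arbitrary characteristic, $K/F$ is finite Galois with group $G$, and all tori are split by $K$. We write $\hat S$ for the $G$-lattice of characters of $S_K$. The coefficients $\Q/\Z(2)$ are those of \cite{BM}; in characteristic $p$, their $p$-part is defined by logarithmic de Rham--Witt sheaves. A class in $H^3(E,\Q/\Z(2))$ is unramified over $F$ if it comes from $H^3(\mathcal O,\Q/\Z(2))$ for every discrete valuation ring $\mathcal O\supset F$ with fraction field $E$.

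Let $X$ be smooth and integral, and let $\mathcal H^3$ be the Zariski sheaf associated with $H^3_{\text{\'et}}(-,\Q/\Z(2))$. Then
\[
H^3_{nr}(F(X),\Q/\Z(2))\subset H^0(X,\mathcal H^3)\subset H^3(F(X),\Q/\Z(2)),
\]
and the unramified classes of a purely transcendental extension are constant; see \cite[\S5 and Appendix A]{BM}. Let $\Z(2)$ be the \'etale motivic complex of weight two.

\begin{thm}[{\cite[Theorem 1.1]{Kahn}}]\label{thm:kahn}
Let $X$ be a smooth integral variety over a field $F$. The group $H^i(X,\Z(2))$ is $0$ for $i\le0$, is $K_3(F(X))_{ind}$ for $i=1$, and is $H^{i-2}_{Zar}(X,\mathcal K_2)$ for $i=2,3$. There is a natural exact sequence
\[
0\to CH^2(X)\to H^4(X,\Z(2))\to H^0(X,\mathcal H^3)\to0 .
\]
\end{thm}

Recall also that $K_3(-)_{ind}$ is unchanged by purely transcendental extensions.

Every torus $S$ has a flasque resolution $1\to T\to P\to S\to1$, in which $\hat P$ is a permutation lattice and $T$ is flasque. For $S=W$ one can take $\hat P$ free over $\Z[G]$ \cite[Proposition 15]{CTS77}. Let $\mathcal O\supset F$ be a discrete valuation ring with fraction field $E$. Then $H^1(\mathcal O,T)\to H^1(E,T)$ is surjective \cite[Theorem 2.2]{CTS87} and $H^1(\mathcal O,P)=0$. Hence
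\begin{equation}\label{eq:flasque}
S(E)=\mathrm{im}(P(E))\cdot S(\mathcal O).
\end{equation}

We next give an algebraic model for $K_2$ of a split torus. All $G$-modules, including $K^*$, are written additively. Let $A$ be a $G$-module with an element $\eps\in A^G$ such that $2\eps=0$. The cases we need are $(K^*,-1)$, $(\Z/2,1)$ and $A=0$. For a $G$-lattice $M$ put
\[
\Sigma_A(M)=\big(M\otimes(A\oplus M)\big)/\langle m\otimes(\eps+m):m\in M\rangle,\qquad \Sigma(M)=\Sigma_{K^*}(M).
\]
We write $\{m,u\}$ for the class of $m\otimes u$. Note that $\{m,m'\}=-\{m',m\}$ for $m,m'\in M$. The module $\Sigma_{\Z/2}(M)=M^{\otimes2}/\langle m\otimes m'+m'\otimes m\rangle$ appears in \cite{Mer,Sca}.

\begin{lem}\label{lem:symbols}
If $m_1,\dots,m_r$ is a basis of $M$, then
\[
\Sigma_A(M)=\bigoplus_i\{m_i,A\}\oplus\bigoplus_{i<j}\Z\{m_i,m_j\}\simeq A^r\oplus\Z^{\binom r2}.
\]
In particular, there is a natural exact sequence
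\begin{equation}\label{eq:sigma}
0\to M\otimes A\to\Sigma_A(M)\to\wedge^2M\to0 .
\end{equation}
If $M=\hat S$, then $\Sigma(M)\simeq H^0(S_K,\mathcal K_2)/K_2(K)$ as $G$-modules, and $H^i(S_K,\mathcal K_2)=0$ for $i>0$.
\end{lem}

\begin{proof}
Since $n^2\eps=n\eps$ for $n\in\Z$, the relations are generated by the elements $m_i\otimes(\eps+m_i)$ and $m_i\otimes m_j+m_j\otimes m_i$ with $i<j$. This gives the decomposition and \eqref{eq:sigma}. Steinberg symbols define a $G$-map $\Sigma(M)\to H^0(S_K,\mathcal K_2)/K_2(K)$, because $\{f,-f\}=0$. The last assertions follow by induction on $r$ from $H^i(X\times\mathbb G_m,\mathcal K_n)\simeq H^i(X,\mathcal K_n)\oplus H^i(X,\mathcal K_{n-1})$.
\end{proof}

For $\lambda\in\Hom(M,\Z)$, the formula for the tame symbol defines a residue map
\[
\partial_\lambda:\Sigma_A(M)\to A\oplus\ker\lambda,\qquad
\{m,a+m'\}\mapsto\lambda(m)(a+m')-\lambda(m')m+\lambda(m)\lambda(m')\eps .
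\]
By a \emph{permutation extension} of $M$ we mean a finite $G$-set $Y$ together with an exact sequence of $G$-lattices
\[
e:\quad 0\to M\to M'\xrightarrow{(v_y)}\Z[Y]\to0 .
\]
Let $\binom Y2$ be the $G$-set of subsets $[x,y]\subset Y$ with two elements.

\begin{lem}\label{lem:gersten}
The sequence of $G$-modules
\begin{equation}\label{eq:model}
0\to\Sigma_A(M)\to\Sigma_A(M')\xrightarrow{(\partial_{v_y})}\bigoplus_{y\in Y}(A\oplus\ker v_y)\xrightarrow{\mathrm{div}}\Z\big[\tbinom Y2\big]\to0
\end{equation}
is exact, where $\mathrm{div}((u_y)_y)=\sum_{[x,y]}(v_x(u_y)+v_y(u_x))[x,y]$ and $v_y(A)=0$.
\end{lem}

\begin{proof}
Order $Y$ and lift each $y$ to $t_y\in M'$. By Lemma \ref{lem:symbols}, $\Sigma_A(M')$ is the direct sum of $\Sigma_A(M)$, the groups $\{t_y,A\oplus M\}$, and the groups $\Z\{t_x,t_y\}$ with $x<y$. On the other hand, $A\oplus\ker v_y=A\oplus M\oplus\bigoplus_{x\ne y}\Z t_x$. For $u\in A\oplus M$, the residue of $\{t_y,u\}$ is $u$ at $y$ and zero elsewhere. The residue of $\{t_x,t_y\}$ is $t_y$ at $x$, $-t_x$ at $y$, and zero elsewhere. Exactness follows.
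\end{proof}

Let $c(e)\in H^1(G,M)$ be the coboundary of $\sum_yy$. Let
\[
q_A(e)\in H^2(G,\Sigma_A(M))
\]
be the image of $\sum_{[x,y]}[x,y]$ under the two connecting maps of \eqref{eq:model}. This class is natural in $(A,\eps)$, in $M$ and in $G$. It vanishes if $\#Y=1$. It also vanishes if $e$ splits, since $e$ is then pushed out from $M=0$. Two permutation extensions $e_1,e_2$ of $M$ have an amalgamated sum $e_1\sqcup e_2$, with $G$-set $Y_1\sqcup Y_2$.

\begin{lem}\label{lem:whitney}
We have $q_A(e_1\sqcup e_2)=q_A(e_1)+q_A(e_2)+c(e_1)\cup c(e_2)$, where the cup product is taken with respect to $\{\ ,\ \}$.
\end{lem}

\begin{proof}
The sequences \eqref{eq:model} for $e_1$ and $e_2$ map to the one for $e_1\sqcup e_2$. So it remains to find the image of $\sum_{x\in Y_1,y\in Y_2}[x,y]$. Let $f_i\in M_i'$ lift $\sum_{y\in Y_i}y$, and put $c_i=df_i$. Our element is $\mathrm{div}(w)$, where $w$ has component $f_2$ on $Y_1$ and $0$ on $Y_2$. The cocycle $dw$ is the residue of the cochain $f_1\cup c_2$, and $d(f_1\cup c_2)=c_1\cup c_2$.
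\end{proof}

We denote by $Q(M)\subset H^2(G,\Sigma(M))$ the subgroup generated by all the classes $q_{K^*}(e)$.

\section{Main results}

We begin with an arbitrary torus $S$, with character lattice $M$. Put
\[
B(S)=\ker\big(H^0(S,\mathcal H^3)/H^3(F,\Q/\Z(2))\to H^0(S_K,\mathcal H^3)/H^3(K,\Q/\Z(2))\big).
\]
Since $S_K$ is rational, $B(S)$ contains $\Hnr{S}$.

\begin{prop}\label{prop:descent}
There is a surjection $\theta:H^2(G,\Sigma(M))\to B(S)$, natural in $S$, whose kernel is $Q(M)$. This kernel is also the image of a map $\gamma:CH^2(S)\to H^2(G,\Sigma(M))$ that commutes with flat pull-back.
\end{prop}

\begin{proof}
For $X=S$ or $X=\Spec F(S)$, let $\tilde H^*(X)$ be the cohomology of the cone of $R\Gamma(F,\Z(2))\to R\Gamma(X,\Z(2))$. Define $\tilde H^*(X_K)$ in the same way over $K$. By Theorem \ref{thm:kahn}, Lemma \ref{lem:symbols} and the rationality of $S_K$, we have $\tilde H^b(X_K)=0$ for $b\le1$ and for $b=3$. The Hochschild--Serre spectral sequence therefore gives an exact sequence
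\begin{equation}\label{eq:HS}
0\to H^2(G,\tilde H^2(X_K))\to\tilde H^4(X)\to\tilde H^4(X_K).
\end{equation}
For $X=S$ we have $\tilde H^2(S_K)=\Sigma(M)$. The unit section shows that $\tilde H^4(S)=H^4(S,\Z(2))/H^4(F,\Z(2))$, and likewise over $K$. As $CH^2(S_K)=0$, Theorem \ref{thm:kahn} shows that $H^2(G,\Sigma(M))$ is the inverse image of $B(S)$ in $\tilde H^4(S)$. This defines the surjection $\theta$.

By \eqref{eq:HS} for $X=\Spec F(S)$, a class lies in $\ker\theta$ if and only if it vanishes in $H^2(G,K_2(K(S))/K_2(K))$. The Gersten complex
\[
0\to\Sigma(M)\to K_2(K(S))/K_2(K)\to\bigoplus_{x\in S_K^{(1)}}K(x)^*\to\bigoplus_{x\in S_K^{(2)}}\Z\to0
\]
is exact by Lemma \ref{lem:symbols}. Its third module has trivial $H^1$, by Shapiro's lemma and Hilbert's Theorem 90. So $\ker\theta$ is the image of the $G$-invariant cycles of codimension two under the two connecting maps. The composite of these maps factors through $CH^2(S)$, and this defines $\gamma$.

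It remains to show that the image of $\gamma$ is $Q(M)$. Let $e$ be a permutation extension with $\#Y=n$, and choose lifts $t_y\in M'$. The $K[M]$-module $\oplus_yK[M]t_y\subset K[M']$ is $G$-stable, so it descends to a locally free sheaf $\mathcal E_e$ on $S$. We claim that
\begin{equation}\label{eq:c2}
\gamma(c_2(\mathcal E_e))=q_{K^*}(e).
\end{equation}
We may assume $n\ge2$. Let $\pi:V=\Spec\mathrm{Sym}(\mathcal E_e)\to S$. Then $V_K=S_K\times\mathbb A^n$, with coordinates $t_y$. By homotopy invariance, the Gersten complex of $V_K$ also resolves $\Sigma(M)$, so $\gamma$ can be computed after pull-back to $V$. The sequence \eqref{eq:model} maps to this Gersten complex, with $[x,y]$ going to the cycle $\{t_x=t_y=0\}$. Hence it suffices to show that the sum $Z$ of these cycles represents $c_2(\pi^*\mathcal E_e)$ in $CH^2(V)$.

The \'etale $F$-algebra corresponding to $Y$ acts on $\mathcal E_e^\vee$. Multiply the tautological section of $\pi^*\mathcal E_e^\vee$ by a basis of the elements of trace zero in this algebra. This gives $n-1$ sections defined over $F$. Over $K$, their maximal minors generate the ideal $(\prod_{y\ne x}t_y)_{x\in Y}$, which is the ideal of $Z$. The Thom--Porteous formula \cite[Theorem 14.4]{Ful} gives $[Z]=c_2(\pi^*\mathcal E_e^\vee)=c_2(\pi^*\mathcal E_e)$. This proves \eqref{eq:c2}.

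Finally, the sheaves $\mathcal E_e$ generate $K_0(S)$ (compare \cite{MP}). Indeed, take a flasque resolution of $S$. Then $P$ is a $T$-stable open subset of a representation of $T$, so the representation ring of $T$ maps onto $K_0^T(P)=K_0(S)$, by homotopy invariance and localization \cite{Tho}. Irreducible representations of $T$ correspond to $G$-orbits $Y\subset\hat T$, and they give the sheaves $\mathcal E_e$ with $M'=\hat P\times_{\hat T}\Z[Y]$. For an integral subvariety $Z\subset S$ of codimension two we have $c_2(\mathcal O_Z)=-[Z]$ \cite[\S15.3]{Ful}. Since $\mathcal E_{e_1\sqcup e_2}=\mathcal E_{e_1}\oplus\mathcal E_{e_2}$, the Whitney formula shows that the classes $c_2(\mathcal E_e)$ generate $CH^2(S)$.
\end{proof}

Let $H^2_{nr}(G,\Sigma(M))$ be the group of $z\in H^2(G,\Sigma(M))$ such that
\begin{equation}\label{eq:res}
\partial_\lambda(\Res_H z)=0\quad\text{in }H^2(H,K^*\oplus M)
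\end{equation}
for every subgroup $H\subset G$ and every $\lambda\in\Hom_H(M,\Z)$. The use of a flasque resolution in the next proof follows \cite[Theorem 5.7]{BM}.

\begin{thm}\label{thm:torus}
For every torus $S$ split by $K$, with character lattice $M$, we have
\[
\Hnr{S}\simeq H^2_{nr}(G,\Sigma(M))/Q(M).
\]
If the map $M\to\hat P=\Z[Y]$, $m\mapsto\sum_y\lambda_y(m)y$, comes from a flasque resolution, then it suffices to test \eqref{eq:res} on the pairs $(G_y,\lambda_y)$.
\end{thm}

\begin{proof}
First let $P\to S$ be any homomorphism with $\hat P=\Z[Y]$, given by an equivariant family $(\lambda_y)$. Let $\mu,\pr:P\times S\to S$ be the action and the projection. For $z\in H^2(G,\Sigma(M))$ we claim that the following are equivalent:
\begin{itemize}
\item[(i)] $\mu^*\theta(z)=\pr^*\theta(z)$;
\item[(ii)] $\mu^*z=\pr^*z$;
\item[(iii)] \eqref{eq:res} holds for all the pairs $(G_y,\lambda_y)$.
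\end{itemize}
Restriction to $1\times S$ is a retraction of both $\mu^*$ and $\pr^*$. So (ii) holds as soon as $\mu^*z$ lies in the image of $\pr^*$. Since $P$ is open in an affine space, $\pr^*:CH^2(S)\to CH^2(P\times S)$ is surjective. By Proposition \ref{prop:descent}, the kernel of $\theta$ for $P\times S$ then lies in the image of $\pr^*$. Thus (i) and (ii) are equivalent.

Now apply Lemma \ref{lem:gersten} to $M'=\Z[Y]\oplus M$. As $H^1(G,\Z[\binom Y2])=0$, the class $\mu^*z$ lies in the image of $\pr^*$ if and only if its residues in the groups $H^2(G_y,K^*\oplus\ker v_y)$ vanish. We have $\partial_{v_y}\mu^*=\mu^*\partial_{\lambda_y}$, and both $\ker v_y$ and $\mu^*M$ are direct summands of the $G_y$-module $M'$. Hence (ii) and (iii) are equivalent.

Let $\alpha\in H^0(S,\mathcal H^3)$ represent $\theta(z)$. If $\alpha$ is unramified, then $\mu^*\alpha$ is an unramified class on the rational $F(S)$-variety $P_{F(S)}$. It is therefore equal to its value at $1$, which is $\alpha$. So (i) holds for every $P\to S$. Taking $Y=G/H$, we obtain \eqref{eq:res} for all $(H,\lambda)$.

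Conversely, assume (iii) for a flasque resolution. By (i), the class $\mu^*\alpha-\pr^*\alpha$ is constant, and evaluation at $(1,1)$ shows that it is zero. Let $\mathcal O$ be a discrete valuation ring of $F(S)/F$. By \eqref{eq:flasque}, the generic point of $S$ is $\mu(p,u)$ with $p\in P(F(S))$ and $u\in S(\mathcal O)$. Then $\alpha=u^*\alpha$ over $F(S)$, and $u^*\alpha$ comes from $H^3(\mathcal O,\Q/\Z(2))$. So $\alpha$ is unramified. The theorem now follows from Proposition \ref{prop:descent}.
\end{proof}

We turn to the norm one torus $W$. Write $R=\Z[G]$, $N=N_G$ and $J=R/\Z N=\hat W$. We identify $H^i(G,J)$ with $H^{i+1}(G,\Z)$ for $i\ge1$. Put
\[
U_A=(A\oplus R)/\Z(\eps+N),
\]
so that $U_{K^*}=U$, $U_{\Z/2}=R/2\Z N$ and $U_0=J$. The sequence $0\to A\to U_A\to J\to0$ is the push-out of $0\to\Z\to R\to J\to0$ along $1\mapsto\eps$. Let $H^3(G,U_A)'$ be the inverse image of $H^4(G,\Z)'\subset H^3(G,J)$.

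These constructions are functorial in $G$. Indeed, view $R$ as the module of functions $G\to\Z$. A homomorphism $G_1\to G$ induces a $G_1$-map $\Z[G]\to\Z[G_1]$ by pull-back of functions, and this map sends $N_G$ to $N_{G_1}$.

For $A=0$, the sequence \eqref{eq:U} below is used in \cite{LW}. The structure of $\wedge^2R$ is described in \cite[\S4]{Sca}.

\begin{lem}\label{lem:U}
There is an exact sequence
\begin{equation}\label{eq:U}
0\to U_A\xrightarrow{\{N,-\}}\Sigma_A(R)\to\Sigma_A(J)\to0 .
\end{equation}
Its connecting map is an isomorphism $H^2(G,\Sigma_A(J))\simeq H^3(G,U_A)'$.
\end{lem}

\begin{proof}
Exactness follows from Lemma \ref{lem:symbols}, applied to a basis of $R$ that begins with $N$. Since $R\otimes A$ is induced, $H^i(G,\Sigma_A(R))=H^i(G,\wedge^2R)$ for $i\ge1$. Sort the elements $g\wedge h$ into orbits up to sign. This writes $\wedge^2R$ as the direct sum of a free module and, for each involution $t$, the module $\Ind_{\langle t\rangle}^G\Z^-$ generated by $1\wedge t$. Here $\Z^-$ is the sign module. Hence
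\[
H^2(G,\wedge^2R)=0,\qquad H^3(G,\wedge^2R)=\bigoplus_tH^3(\langle t\rangle,\Z^-).
\]
So $H^2(G,\Sigma_A(J))$ is the kernel of $H^3(G,U_A)\to H^3(G,J)\to H^3(G,\wedge^2R)$. The coefficient of $1\wedge t$ in $N\wedge\sum r_gg$ is $r_t-r_1$. As a map on $J$, this coefficient is the restriction of functions $J\to\Z[\langle t\rangle]/\Z(1+t)\simeq\Z^-$. By Shapiro's lemma, the $t$-component of $H^3(G,J)\to H^3(G,\wedge^2R)$ is therefore the restriction $H^4(G,\Z)\to H^4(\langle t\rangle,\Z)$.
\end{proof}

Let $\kappa:H^2(G,\Sigma_{\Z/2}(J))\to H^3(G,R/2\Z N)\simeq H^4(G,\Z)$ be the composite of the connecting maps of \eqref{eq:U} and of $0\to\Z\xrightarrow{2N}R\to R/2\Z N\to0$.

For a subgroup $H\subset G$ we have
\[
\mathrm{Ext}^1_G(\Z[G/H],J)=H^1(H,J)=H^2(H,\Z)=\Hom(H,\mathbb C^*).
\]
Thus a permutation extension $e$ of $J$ amounts to a family of characters $\chi_y:G_y\to\mathbb C^*$, $y\in Y$, compatible with conjugation. Equivalently, it is a monomial representation of $G$ whose lines are indexed by $Y$. This correspondence respects sums and pull-back along group homomorphisms. Define the virtual representation
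\[
\xi_e=\sum_{y\in G\backslash Y}\Ind_{G_y}^G(\chi_y-1).
\]
The next identity holds integrally, and this gives access to the prime $2$.

\begin{prop}\label{prop:chern}
For every permutation extension $e$ of $J$ we have $\kappa(q_{\Z/2}(e))=c_2(\xi_e)$ in $H^4(G,\Z)$. These classes generate $\Ch(G)$.
\end{prop}

\begin{proof}
Put $\Delta(e)=\kappa(q_{\Z/2}(e))-c_2(\xi_e)$. This class is defined for every finite group, and it commutes with pull-back. It vanishes if $\#Y=1$, and also if all the $\chi_y$ are trivial.

We first show that $\Delta(e_1\sqcup e_2)=\Delta(e_1)+\Delta(e_2)$. In $H^1(G,J)=H^2(G,\Z)$ we have
\[
c(e)=\sum_{y\in G\backslash Y}\Cor_{G_y}^G\,c_1(\chi_y)=c_1(\xi_e),
\]
because the determinant of $\Ind(\chi-1)$ is the composite of $\chi$ with the transfer. Lift a cocycle representing $c(e_i)$ to $\tilde c_i\in C^1(G,R)$, and write $d\tilde c_i=b_iN$ with $b_i\in Z^2(G,\Z)$. In $\Sigma_{\Z/2}(R)$, antisymmetry gives
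\[
d(\tilde c_1\cup\tilde c_2)=\{N,\ b_1\cup\tilde c_2+\tilde c_1\cup b_2\}.
\]
In $R$ we have $d(b_1\cup\tilde c_2+\tilde c_1\cup b_2)=(b_1\cup b_2)\,2N$. Hence $\kappa(c(e_1)\cup c(e_2))=c_1(\xi_{e_1})c_1(\xi_{e_2})$. Additivity follows from Lemma \ref{lem:whitney} and the Whitney formula.

Now let $\mu_\infty\subset\mathbb C^*$ be the group of roots of unity. Let $\Gamma_n=\mu_\infty^n\rtimes\mathfrak S_n$ be the corresponding group of monomial matrices. Every $e$ with $\#Y=n$ is pulled back from the standard representation of a finite subgroup of $\Gamma_n$. The group $\Gamma_n$ is locally finite, and $H^4(H,\Z)=\Hom(H_3(H,\Z),\Q/\Z)$ for finite $H$. So the classes $\Delta$ of the finite subgroups define a homomorphism
\[
\Delta_n:H_3(\Gamma_n,\Z)\to\Q/\Z,
\]
and we must show that $\Delta_n=0$. By additivity and the two vanishing cases, $\Delta_n$ is zero on the images of $H_3$ of the subgroups
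\[
\mu_\infty^n,\qquad\mu_\infty\times\mathfrak S_{n-1},\qquad\mathfrak S_n .
\]

These three images generate $H_3(\Gamma_n,\Z)$. To see this, use the spectral sequence $E^2_{a,b}=H_a(\mathfrak S_n,H_b(\mu_\infty^n,\Z))$. The row $b=2$ vanishes, since $\wedge^2(\mu_\infty^n)=0$. No differential leaves the row $b=0$, since the extension splits. So the graded pieces of $H_3(\Gamma_n,\Z)$ are the image of $H_3(\mu_\infty^n,\Z)$, the group $H_2(\mathfrak S_n,\mu_\infty^n)$, and $H_3(\mathfrak S_n,\Z)$. By Shapiro's lemma, the corresponding piece $H_2(\mathfrak S_{n-1},\mu_\infty)$ for the subgroup $\mu_\infty\times\mathfrak S_{n-1}$ maps isomorphically onto the middle one. This proves that $\Delta=0$.

By Brauer's theorem in the form of \cite[Proposition 1.5]{Del}, every virtual representation of dimension zero is an integral combination of elements $\Ind_H^G(\chi-1)$. Hence it has the form $\xi_{e_1}-\xi_{e_2}$. A product of two elements of $H^2(G,\Z)$ lies in $\Ch(G)$, and it equals $c_2(\xi_e)$ for some $e$ whose $G$-set consists of two fixed points. The last assertion now follows from the Whitney formula.
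\end{proof}

\begin{thm}\label{thm:main}
For every finite Galois extension $K/F$,
\[
\Hnr{W}\simeq H^3(G,U)'/\iota(\Ch(G)).
\]
\end{thm}

\begin{proof}
The torus $W$ has a flasque resolution in which all the stabilizers $G_y$ are trivial. By Theorem \ref{thm:torus}, $\Hnr{W}\simeq H^2(G,\Sigma(J))/Q(J)$. Lemma \ref{lem:U} identifies $H^2(G,\Sigma(J))$ with $H^3(G,U)'$. By naturality for the map $(\Z/2,1)\to(K^*,-1)$, the class $q_{K^*}(e)$ corresponds to $\iota\kappa(q_{\Z/2}(e))$. Now apply Proposition \ref{prop:chern}.
\end{proof}

To evaluate this formula we use three more maps. Let $\nu:H^3(G,K^*)\to H^3(G,U)$ be induced by the inclusion. Let $\sigma:H^3(G,U)\to H^3(G,K^*)$ be induced by $(a,r)\mapsto2a$. Let $s:H^i(G,\Z/2)\to H^i(G,K^*)$ be induced by $1\mapsto\eps$; we also apply $s$ to integral classes, after reducing them modulo $2$. Write $\beta_n:H^i(G,\Z/n)\to H^{i+1}(G,\Z)$ for the Bockstein map. The push-out description of $U$ gives an exact sequence
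\begin{equation}\label{eq:long}
H^3(G,\Z)\xrightarrow{s}H^3(G,K^*)\xrightarrow{\nu}H^3(G,U)\xrightarrow{\rho}H^4(G,\Z)\xrightarrow{s}H^4(G,K^*).
\end{equation}
Moreover,
\begin{equation}\label{eq:ids}
\rho\iota=2,\qquad\sigma\nu=2,\qquad\sigma\iota=0,\qquad\nu\sigma+\iota\rho=2,\qquad\iota\beta_2=\nu s .
\end{equation}
These identities come from identities between maps of modules. For the last two, note that $J\xrightarrow{2}R/2\Z N$ induces the identity of $H^4(G,\Z)$, and that $\Z/2\xrightarrow{N}R/2\Z N$ induces $\beta_2$.

\begin{cor}\label{cor:exact}
There is an exact sequence
\[
0\to s(\beta_2^{-1}\Ch(G))\to H^3(G,K^*)\to\Hnr{W}\to D(G)\xrightarrow{s}H^4(G,K^*).
\]
For every odd prime $p$,
\[
\Hnr{W}\{p\}\simeq H^3(G,K^*)\{p\}\oplus\big(H^4(G,\Z)/\Ch(G)\big)\{p\}.
\]
If $\mathrm{char}(F)=2$ or $G$ has odd order, then \eqref{eq:split} holds.
\end{cor}

\begin{proof}
Suppose that $\nu(a)=\iota(c)$ with $c\in\Ch(G)$. Applying $\rho$ gives $2c=0$. So $c=\beta_2u$ for some $u$, and $\nu(a)=\nu s(u)$. Thus $a-s(u)$ lies in $s(H^3(G,\Z))=s(\ker\beta_2)$, and $a\in s(\beta_2^{-1}\Ch(G))$. The converse follows from $\iota\beta_2=\nu s$. The rest of the sequence is exact by \eqref{eq:long} and $\rho\iota=2$.

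By \eqref{eq:ids}, the map $(\sigma,\rho)$ is an isomorphism on $p$-primary parts for odd $p$, and it sends $\iota(c)$ to $(0,2c)$. This gives the second assertion, and also the case of odd order. In characteristic $2$ we have $\eps=0$, so $U=K^*\oplus J$ and $\iota(c)=(0,2c)$.
\end{proof}

Suppose now that $G=\oplus_{i=1}^m\Z/n_i$ is abelian, with $n_1\mid n_2\mid\dots\mid n_m$. Let $x_i\in H^1(G,\Z/n_i)$ be the $i$-th projection; we use the same symbol for its reductions. Put $\chi_i=\beta_{n_i}(x_i)$, and put $\alpha_{ijk}=\beta_{n_i}(x_ix_jx_k)$ for $i<j<k$. The K\"unneth formula gives
\[
H^4(G,\Z)=\bigoplus_{i\le j}(\Z/n_i)\,\chi_i\chi_j\ \oplus\bigoplus_{i<j<k}(\Z/n_i)\,\alpha_{ijk}.
\]
The first summand is $\Ch(G)$, since every representation is a sum of characters. Likewise, $H^3(G,\Z)$ is generated by the classes $\beta_{n_i}(x_ix_j)$ with $i<j$, and
\begin{equation}\label{eq:H3}
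\beta_{n_i}(x_ix_j)\equiv\chi_ix_j-(n_j/n_i)\,x_i\chi_j\pmod{n_i}.
\end{equation}
Call a triple $i<j<k$ \emph{exceptional} if $n_i\equiv n_j\equiv n_k\equiv2\pmod4$. Put $n_{ijk}=n_i/2$ if the triple is exceptional, and $n_{ijk}=n_i$ otherwise.

\begin{lem}\label{lem:abelian}
We have $D(G)\simeq\oplus_{i<j<k}\Z/n_{ijk}$. The summand is generated by $2\alpha_{ijk}$ for an exceptional triple, and by $\alpha_{ijk}$ otherwise. Moreover, $s(\beta_2^{-1}\Ch(G))=0$.
\end{lem}

\begin{proof}
An involution has the form $t=(t_in_i/2)_i$, where $t_i\in\{0,1\}$ and $t_i=0$ for odd $n_i$. In $H^4(\langle t\rangle,\Z)=\Z/2$, the class $\chi_i\chi_j$ restricts to $t_it_j$. As an element of $H^3(G,\Q/\Z)$, the class $\alpha_{ijk}$ is represented by the normalized cocycle $x_i(g)x_j(g')x_k(g'')/n_i$. The value of this cocycle at $(t,t,t)$ is $t_it_jt_k\,n_jn_k/8$. So $\alpha_{ijk}$ restricts to $t_it_jt_k$ if the triple is exceptional, and to $0$ otherwise. Distinct square-free monomials are linearly independent functions over $\F_2$. This gives the description of $D(G)$.

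By Hilbert's Theorem 90, $s(\chi\cup y)=\chi\cup s(y)=0$ for $\chi\in H^2(G,\Z)$ and $y\in H^1(G,\Z/2)$. By \eqref{eq:H3}, every element of $\ker\beta_2\subset H^3(G,\Z/2)$ is a sum of such products. The $2$-torsion of $\Ch(G)$ is generated by the classes $(n_i/2)\chi_i\chi_j=\beta_2(x_i\chi_j)$ with $i\le j$ and $n_i$ even. Hence $s$ vanishes on $\beta_2^{-1}\Ch(G)$.
\end{proof}

\begin{thm}\label{thm:abelian}
If $G$ is abelian, there is an exact sequence
\[
0\to H^3(G,K^*)\to\Hnr{W}\to\bigoplus_{i<j<k}\Z/n_{ijk}\xrightarrow{s}H^4(G,K^*).
\]
If moreover $G$ has no direct factor $(\Z/2^a)^3$ with $a\ge2$, then the last map is zero and \eqref{eq:split} holds.
\end{thm}

\begin{proof}
The sequence follows from Corollary \ref{cor:exact} and Lemma \ref{lem:abelian}. For the second assertion, it suffices to lift each generator in Lemma \ref{lem:abelian} to an element of $H^3(G,U)$ killed by $n_{ijk}$. If $n_{ijk}$ is odd, this follows from $\rho\iota=2$. If $n_{ijk}$ is even, put $n=n_{ijk}=n_i$. The hypothesis on $G$ then forces $n_k/n$ to be even.

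For a $G$-module $B$, the hypercohomology $H^*(G,B\otimes^L\Z/n)$ is a module over $H^*(G,\Z/n)$, functorially in $B$. It lies in the Bockstein sequence
\[
0\to H^r(G,B)/n\to H^r(G,B\otimes^L\Z/n)\to H^{r+1}(G,B)[n]\to0 .
\]
Let $\eps_*:H^*(G,\Z/n)\to H^*(G,K^*\otimes^L\Z/n)$ be induced by the map $\Z\to K^*$, $1\mapsto\eps$. The Bockstein of $\eps_*(x_k)$ is $(n_k/n)s(\chi_k)=0$. Since $H^1(G,K^*)=0$, we get $\eps_*(x_k)=0$, and so $\eps_*(x_ix_jx_k)=0$. Therefore the class $x_ix_jx_k\in H^3(G,\Z/n)\simeq H^2(G,J/n)$ lifts to $H^2(G,U\otimes^L\Z/n)$. The Bockstein of a lift is a class $z\in H^3(G,U)$ with $nz=0$ and $\rho(z)=\pm\alpha_{ijk}$.
\end{proof}

To see that the condition on $G$ is sharp we use generic extensions. The next lemma is the usual description of permutation negligible classes; compare \cite{Sal,Pey}.

\begin{lem}\label{lem:generic}
Let $G$ act faithfully on $K=\Q(t_1,\dots,t_r)$ by permuting the variables. Then every element in the kernel of $s:H^i(G,\Z/2)\to H^i(G,K^*)$ is a sum of classes $\Cor_H^G(y\cup\eta)$, with $H\subset G$, $y\in H^1(H,\Z/2)$ and $\eta\in H^{i-1}(H,\Z)$.
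\end{lem}

\begin{proof}
Such an element lies in the image of the connecting map of
\[
0\to\Z/2\to K^*/\Q_{>0}\to K^*/\Q^*\to0 .
\]
By unique factorization, $K^*/\Q^*$ is a direct sum of modules $\Z[G/H]$. On such a summand the extension has a class $y\in H^1(H,\Z/2)$, and the connecting map is $\eta\mapsto\Cor_H^G(y\cup\eta)$.
\end{proof}

\begin{prop}\label{prop:sharp}
Suppose that $G$ has a direct factor $(\Z/n)^3$ with $n=2^a\ge4$. Let $K=\Q(t_g:g\in G)$ and $F=K^G$. Then $\Hnr{W}\to D(G)$ is not surjective.
\end{prop}

\begin{proof}
The class $\alpha=\beta_n(x_1x_2x_3)$ of the direct factor inflates to an element of $H^4(G,\Z)'$. We show that $s(\alpha)\ne0$. After restricting to the direct factor, we may assume that $G=(\Z/n)^3$ acts on $K$ as in Lemma \ref{lem:generic}. Then
\[
H^*(G,\F_2)=\wedge(x_1,x_2,x_3)\otimes\F_2[\chi_1,\chi_2,\chi_3].
\]
Let $\varphi:H^4(G,\F_2)\to\F_2$ be the sum of the coefficients of $\chi_1x_2x_3$, $x_1\chi_2x_3$ and $x_1x_2\chi_3$. The reduction of $\alpha$ is the sum of these three monomials, so $\varphi(\alpha)=1$. It suffices to show that $\varphi$ kills all the classes $\Cor_H^G(y\cup\eta)$ of Lemma \ref{lem:generic}.

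An automorphism of $G$ acts on the $x_i$ and on the $\chi_i$ by the same matrix. The form $\varphi$ is zero on the products $\chi_i\chi_j$, and it is the exterior product $\wedge^1\otimes\wedge^2\to\wedge^3$ on the span of the $\chi_ix_jx_k$. So $\varphi$ is invariant under $\mathrm{Aut}(G)$. By the elementary divisor theorem we may therefore assume $H=H_1\times H_2\times H_3$, with $H_i\subset\Z/n$ of order $h_i$.

The corestriction is then the tensor product of three corestrictions. The $i$-th one is zero in even degrees if $h_i<n$, and it is bijective in degree one if $h_i>1$. So we may assume that all $h_i>1$. Use the symbols $x_i,\chi_i$ also for $H$. Then $\varphi\circ\Cor$ is the sum of the coefficients of $\chi_ix_jx_k$, where $\{i,j,k\}=\{1,2,3\}$, over those $i$ with $h_i=n$. By \eqref{eq:H3}, the only products $y\cup\eta$ that need to be checked are
\[
\chi_ix_jx_k+(h_j/h_i)\,x_i\chi_jx_k,\qquad\{i,j,k\}=\{1,2,3\},\quad h_i\le h_j .
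\]
If $h_i=h_j$, both terms are counted or neither is. If $h_i<h_j$, the first term is not counted and the second is zero. In each case $\varphi\circ\Cor$ vanishes.
\end{proof}

We return to an arbitrary finite group $G$ and treat local and global fields. The following lemma is purely group-theoretic. Its proof uses the connecting map studied in \cite{Mer,Sca}.

\begin{lem}\label{lem:vanish}
Let $Y$ be a nonempty finite $G$-set, $N_Y=\sum_{y\in Y}y$ and $V_Y=\F_2[Y]/\F_2N_Y$. For $\alpha\in H^4(G,\Z)'$, cup product with $\alpha$ is the zero map $\hat H^{-2}(G,V_Y)\to H^2(G,V_Y)$.
\end{lem}

\begin{proof}
Let $B$ be a $G$-lattice or an $\F_2[G]$-module. Let $o_B:H^i(G,\wedge^2B)\to H^{i+1}(G,B/2)$ be the connecting map of
\[
0\to B/2\xrightarrow{b\mapsto b\otimes b}B^{\otimes2}/\langle b\otimes b'+b'\otimes b\rangle\to\wedge^2B\to0 .
\]
It is natural in $B$. For a lattice, this sequence is \eqref{eq:sigma} with $A=\Z/2$.

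By Lemma \ref{lem:U} with $A=0$, the class $\alpha$ corresponds to some $a\in H^2(G,\wedge^2J)$. The sequence \eqref{eq:U} for $A=\Z/2$ maps onto the one for $A=0$, with kernel $0\to\Z/2\to R/2\to J/2\to0$. The connecting maps in such a $3\times3$ diagram commute up to sign. Hence $o_J(a)\in H^3(G,J/2)=H^4(G,\Z/2)$ is the reduction of $\alpha$.

Take $0\to J\to\hat P\to\hat T\to0$ with $\hat P$ free, and put $L=\wedge^2\hat P/\wedge^2J$. As in Lemma \ref{lem:U}, we have $H^2(G,\wedge^2\hat P)=0$. So $a$ is the coboundary of a class in $H^1(G,L)$. Let $b$ be the image of this class in $H^1(G,\wedge^2\hat T)$. The quotient of the sequences \eqref{eq:sigma} for $\hat P$ and $J$ is an extension of $L$ by $\hat T/2$, and it maps to the sequence \eqref{eq:sigma} for $\hat T$. So the coboundary of $o_{\hat T}(b)$ is $o_J(a)$. Let $\tau\in\hat H^{-2}(G,\hat T)$ correspond to $1\in\hat H^0(G,\Z)$ by dimension shifting. We have shown that
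\[
o_{\hat T}(b)=\tau\cup\alpha\quad\text{in }H^2(G,\hat T/2).
\]
The map $L\to\hat T\otimes\hat T$, $u\wedge v\mapsto u\otimes v-v\otimes u$, factors through the free module $\hat P\otimes\hat T$. Hence $b$ vanishes in $H^1(G,\hat T\otimes\hat T)$.

By dimension shifting, every $\eta\in\hat H^{-2}(G,V_Y)$ equals $f_*\tau$ for some $G$-map $f:\hat T\to V_Y$. Then $\eta\cup\alpha=o_{V_Y}(f_*b)$. The class $f_*b$ vanishes in $H^1(G,V_Y^{\otimes2})$. By the exact sequence
\[
0\to\wedge^2V_Y\to V_Y^{\otimes2}\to S^2V_Y\to0,
\]
it is the coboundary of an element of $(S^2V_Y)^G$.

In $S^2(\F_2[Y])$, consider the $G$-stable span of the monomials $xy$ with $x\ne y$. It is a complement to $N_Y\cdot\F_2[Y]$, which is the kernel of the map to $S^2V_Y$. So the invariants of $S^2V_Y$ lift, and $f_*b$ comes from $H^1(G,\wedge^2\F_2[Y])$. The same span is a complement to the squares, so $o_{\F_2[Y]}=0$. Therefore $o_{V_Y}(f_*b)=0$.
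\end{proof}

\begin{lem}\label{lem:lift}
Let $F$ be a local or a global field. Every $\alpha\in H^4(G,\Z)'$ equals $\rho(z)$ for some $z\in H^3(G,U)$ with $\sigma(z)=0$. Consequently $\sigma(H^3(G,U)')\subset2H^3(G,K^*)$.
\end{lem}

\begin{proof}
In the global case let $Y$ be the set of places of $K$. In the local case let $Y$ consist of two fixed points. Put $\Z[Y]^0=\ker(\Z[Y]\to\Z)$. There is a class in $H^2(G,\Hom(\Z[Y]^0,K^*))$ such that cup product with it gives isomorphisms
\[
\hat H^i(G,\Z[Y]^0)\simeq\hat H^{i+2}(G,K^*)\qquad(i\in\Z).
\]
In the local case this is the fundamental class. The global case is Tate's theorem \cite{Tate}; see also \cite{Kot}.

Let $\mathcal C$ be the complex $K^*\xrightarrow{2}K^*$ in degrees $0$ and $1$. The five lemma gives isomorphisms $\hat H^i(G,\mathcal C)\simeq\hat H^{i-3}(G,\Z[Y]^0/2)$, compatible with cup product by $\alpha$. The module $\Z[Y]^0/2$ is the filtered union of the duals of the modules $V_{Y'}$, for finite $G$-subsets $Y'\subset Y$. By Lemma \ref{lem:vanish} and the duality theorem for Tate cohomology, $\alpha$ annihilates $\hat H^{-3}(G,\Z[Y]^0/2)$. Hence the product of $\alpha$ with $\eps\in H^0(G,\mathcal C)$ is zero in $H^4(G,\mathcal C)$.

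Represent $\alpha$ by a cocycle, again denoted by $\alpha$. The vanishing means that there are cochains $w\in C^3(G,K^*)$ and $w'\in C^2(G,K^*)$ with $dw=\alpha\eps$ and $2w=dw'$. Choose $r\in C^3(G,R)$ with $dr=\alpha N$. Then $(w,r)$ is a cocycle with values in $U$, and its class $z$ satisfies $\rho(z)=\alpha$ and $\sigma(z)=0$. Every other lift of $\alpha$ has the form $z+\nu(a)$, and $\sigma(z+\nu(a))=2a$.
\end{proof}

We recall some facts from class field theory \cite[Chapters VII and VIII]{NSW}. If $F$ is local, then $H^3(G,K^*)=0$. If $F$ is global, let $I_K$ be the id\`ele group, $C_K$ the id\`ele class group, and $G_w$ the decomposition group of a place $w$. Then $H^3(G,I_K)=0$, and $H^3(G,K^*)$ is the cokernel of $H^2(G,I_K)\to H^2(G,C_K)$. It is cyclic of order $\#G/\mathrm{lcm}_w\#G_w$. For a Sylow $2$-subgroup $G_2$, the restriction
\begin{equation}\label{eq:sylow}
H^3(G,K^*)\{2\}\to H^3(G_2,K^*)
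\end{equation}
is injective, and both groups have the same order. So it is an isomorphism.

\begin{lem}\label{lem:szero}
Let $F$ be a global field of characteristic different from $2$. If $G$ has an element of order $4$, then $s:H^3(G,\Z/2)\to H^3(G,K^*)$ is zero.
\end{lem}

\begin{proof}
By \eqref{eq:sylow} we may assume that $G$ is a $2$-group. By Chebotarev's theorem, $\ell=\max_w\#G_w$ is at least $4$. Let $u$ be a $3$-cocycle with values in $\{\pm1\}\subset K^*$, and write $u=db$ with $b\in C^2(G,I_K)$. Then $b$ defines a class $[b]\in H^2(G,C_K)$, whose coboundary is $s(u)$. The image of $H^2(G,I_K)$ in the cyclic group $H^2(G,C_K)$ is the subgroup of order $\ell$. So it suffices to prove that $\ell[b]=0$.

The cochain $2b$ is a cocycle with values in $I_K$. It is enough to show that $\ell/2$ kills each local component $[2b]_w\in H^2(G_w,K_w^*)\simeq\Z/\#G_w$. This is clear if $\#G_w<\ell$. If $\#G_w=\ell$, choose subgroups $C\subset H\subset G_w$ of orders $2$ and $4$. Restriction to $H^2(C,K_w^*)=\Z/2$ is surjective, so we only need to show that $[2b]_w$ restricts to zero.

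This restriction depends only on the class of $u$ in $H^3(C,\Z/2)$. Indeed, it does not change when we add to $b$ a cocycle, or a cochain with values in $\{\pm1\}$. If the class of $u$ is zero, we can take $b=0$. Otherwise put $E=K_w^C$, write $K_w=E(\sqrt a)$, and let $\chi$ be a cocycle generating $H^2(C,\Z)$. We can take $b=\chi\cup\sqrt a$, and then $2b=\chi\cup a$.

It remains to see that $a$ is a norm from $K_w$ to $E$. The element $-a$ is a norm. The norm residue symbol of $-1\in E^*$ for $K_w/E$ maps, under the inclusion $C\subset H=H^{ab}$, to the symbol of $N_{E/K_w^H}(-1)=1$. So $-1$ is a norm as well.
\end{proof}

\begin{thm}\label{thm:global}
Let $K/F$ be a finite Galois extension of local or global fields. Then
\[
\Hnr{W}\simeq H^3(G,K^*)\oplus D(G).
\]
Thus the group is $D(G)$ in the local case. In the global case it is $\Z/d\oplus D(G)$, where $d=\gcd_w[G:G_w]$.
\end{thm}

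\begin{proof}
By Corollary \ref{cor:exact} we may assume that $\mathrm{char}(F)\ne2$, and we need only consider $2$-primary parts. The map $\Hnr{W}\to D(G)$ is surjective by Lemma \ref{lem:lift}. This settles the local case. In the global case it remains to show that $H^3(G,K^*)\{2\}\to\Hnr{W}$ is split injective.

Suppose first that $G_2$ has exponent at most $2$. Then $G_2$ is abelian and $D(G_2)=0$. By Theorem \ref{thm:abelian}, the quotient in Theorem \ref{thm:main} for the extension $K/K^{G_2}$ is $H^3(G_2,K^*)$. By functoriality in $G$, we obtain a map $H^3(G,U)'/\iota(\Ch(G))\to H^3(G_2,K^*)$ whose composite with $\nu$ is the restriction. By \eqref{eq:sylow}, it gives a retraction.

Suppose next that $G$ has an element of order $4$. By Lemma \ref{lem:szero} and \eqref{eq:long}, the map $\nu$ is injective. By \eqref{eq:ids}, the map $\iota$ kills the $2$-torsion of $H^4(G,\Z)$. Since $\rho\nu=0$ and $\rho\iota=2$, the images of $\nu$ and $\iota$ meet in zero. In particular, $H^3(G,K^*)$ is a subgroup of the finite group $\Hnr{W}$.

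Let $n\ge2$ be a power of $2$, and suppose that $\nu(a)=nz+\iota(c)$ with $z\in H^3(G,U)'$ and $c\in\Ch(G)$. By \eqref{eq:ids},
\[
\nu\big(a-\tfrac n2\sigma(z)\big)=\iota\big(c+\tfrac n2\rho(z)\big).
\]
Hence $a=\frac n2\sigma(z)$, and this lies in $nH^3(G,K^*)$ by Lemma \ref{lem:lift}. So $H^3(G,K^*)\{2\}$ is a pure subgroup of a finite abelian group, and therefore a direct summand.
\end{proof}

Theorem \ref{thm:main}, Corollary \ref{cor:exact}, and Theorems \ref{thm:abelian} and \ref{thm:global} together prove the theorem of the introduction.

\begin{exa*}
(1) If $G=(\Z/2)^m$, then $\Hnr{W}\simeq H^3(G,K^*)$ over every field.

\smallskip
(2) Let $F=\Q$, and let $K$ be the compositum of the quartic subfields of $\Q(\zeta_5)$, $\Q(\zeta_{13})$ and $\Q(\zeta_{17})$. Then $G=(\Z/4)^3$ and $D(G)=\Z/4$. The ramification is tame, so every decomposition group has order at most $16$. The one at $5$ has order $16$, because $5$ is a primitive root modulo $17$. Hence $\Hnr{W}\simeq(\Z/4)^2$.

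\smallskip
(3) Let $F=\Q_5$ and $K=F(\zeta_{16},\sqrt[16]{5})$. Then
\[
G=\langle g,h\mid g^{16}=h^4=1,\ hgh^{-1}=g^5\rangle .
\]
Let $\psi$ be a faithful character of $\langle g\rangle$, and put $u=c_1(\psi)$. For the action of $\langle h\rangle$ on $H^2(\langle g\rangle,\Z)=(\Z/16)u$, the invariants and the norms are both generated by $4u$. So the Tate cohomology of this finite module vanishes. The Hochschild--Serre spectral sequence gives $H^3(G,\Z)=0$, and restriction gives
\[
H^4(G,\Z)\simeq H^4(\langle h\rangle,\Z)\oplus\langle2u^2\rangle\simeq\Z/4\oplus\Z/8 .
\]
The class $c_2(\Ind\,\psi)$ restricts on $\langle g\rangle$ to $254u^2$, as $254$ is the second elementary symmetric function of $1,5,9,13$. Together with the square of a class inflated from $H^2(\langle h\rangle,\Z)$, it generates $H^4(G,\Z)$. So $\Ch(G)=H^4(G,\Z)$. Every involution is conjugate to $g^8$ or to $h^2$, so $H^4(G,\Z)'=2\Z/4\Z\oplus\Z/8$ and $D(G)=\Z/2$. The group $\bar H^2_{nr}(F(W),\Q/\Z(1))$ is $H^3(G,\Z)$ (see \cite{CTS77}). Therefore
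\[
\bar H^2_{nr}(F(W),\Q/\Z(1))=0,\qquad\Hnr{W}\simeq\Z/2 .
\]

\smallskip
(4) Let $F=\F_5(a_1,a_2,a_3)$ be a rational function field, and let $K=F(\sqrt[4]{a_1},\sqrt[4]{a_2},\sqrt[4]{a_3})$. We claim that
\[
0\to H^3(G,K^*)\to\Hnr{W}\to\Z/4\to0
\]
is exact and does not split. For $\alpha=\alpha_{123}$ we have
\[
2\alpha\equiv\beta_4(x_1x_2)x_3+\beta_4(x_2x_3)x_1+\beta_4(x_3x_1)x_2\pmod4 .
\]
Map this identity to $H^4(G,K^*)$ through $\Z/4\simeq\mu_4\subset F^*$. By Hilbert's Theorem 90 we get $s(\alpha)=0$, which proves exactness.

If the sequence were split, there would be a class $z$ with $\rho(z)=\alpha$ and $4z=\iota(c)$, where $c\in\Ch(G)$. Then $2c=4\alpha=0$, so $4z=0$ by \eqref{eq:ids} and Lemma \ref{lem:abelian}. Thus $z$ is the Bockstein of a class in $H^2(G,U\otimes^L\Z/4)$. In the notation of the proof of Theorem \ref{thm:abelian}, this gives $\eps_*(x_1x_2x_3+\eta)=0$, where $\eta$ is the reduction of a class in $H^3(G,\Z)$. By inflation, $(-1)\cup(x_1x_2x_3+\eta)=0$ in $H^4(F,\mu_4)$. The class $(-1)\cup\chi_i$ comes from $H^3(\F_5(a_i),\mu_4)=0$, so $(-1)\cup\eta=0$ by \eqref{eq:H3}. Hence the symbol $(-1,a_1,a_2,a_3)$ vanishes modulo $4$. Taking three residues shows that $-1$ is a fourth power in $\F_5$, which is false.

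\smallskip
(5) Let $G$ be a Sylow $2$-subgroup of the Suzuki group $\mathrm{Sz}(8)$, let $K=\Q(t_g:g\in G)$, and let $F=K^G$. Scavia \cite[\S\S5--6]{Sca} proved that some class $u\in\mathrm{Sq}^1H^2(G,\Z/2)$ is not a sum of classes $\Cor_H^G(y\cup\eta)$ with $y\in H^1(H,\Z/2)$ and $\eta\in H^2(H,\Z)$. We have $\beta_2u=0$, and $s(u)\ne0$ by Lemma \ref{lem:generic}. By Corollary \ref{cor:exact}, the map $H^3(G,K^*)\to\Hnr{W}$ is not injective.
\end{exa*}

\begin{thebibliography}{CTS87}

\bibitem[BM13]{BM} S. Blinstein and A. Merkurjev, \emph{Cohomological invariants of algebraic tori}, Algebra Number Theory \textbf{7} (2013), 1643--1684.

\bibitem[CT95]{CT95} J.-L. Colliot-Th\'el\`ene, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. \textbf{58}, Part 1, Amer. Math. Soc., 1995, 1--64.

\bibitem[CTO89]{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

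\bibitem[CTR85]{CTR} J.-L. Colliot-Th\'el\`ene and W. Raskind, \emph{$\mathcal K_2$-cohomology and the second Chow group}, Math. Ann. \textbf{270} (1985), 165--199.

\bibitem[CTS77]{CTS77} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[CTS87]{CTS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

\bibitem[Del73]{Del} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in: Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 501--597.

\bibitem[DL25]{DL} C. Demarche and H. Long, \emph{Degree 4 cohomological invariants of algebraic tori}, arXiv:2510.09552.

\bibitem[Ful98]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

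\bibitem[HSS15]{HSS} D. Harari, C. Scheiderer and T. Szamuely, \emph{Weak approximation for tori over $p$-adic function fields}, Int. Math. Res. Not. (2015), 2751--2783.

\bibitem[Kah96]{Kahn} B. Kahn, \emph{Applications of weight-two motivic cohomology}, Doc. Math. \textbf{1} (1996), 395--416.

\bibitem[Kot14]{Kot} R. Kottwitz, \emph{$B(G)$ for all local and global fields}, arXiv:1401.5728.

\bibitem[LW22]{LW} H. Long and D. Wei, \emph{The 3-rd unramified cohomology for norm one torus}, arXiv:2209.14590.

\bibitem[Mer19]{Mer} A. Merkurjev, \emph{On a pairing for algebraic tori}, Math. Nachr. \textbf{292} (2019), 2283--2293.

\bibitem[MP97]{MP} A. Merkurjev and I. Panin, \emph{$K$-theory of algebraic tori and toric varieties}, $K$-Theory \textbf{12} (1997), 101--143.

\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

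\bibitem[Pey08]{Pey} E. Peyre, \emph{Unramified cohomology of degree 3 and Noether's problem}, Invent. Math. \textbf{171} (2008), 191--225.

\bibitem[Sal95]{Sal} D. J. Saltman, \emph{Brauer groups of invariant fields, geometrically negligible classes, an equivariant Chow group, and unramified $H^3$}, Proc. Sympos. Pure Math. \textbf{58}, Part 1, Amer. Math. Soc., 1995, 189--246.

\bibitem[Sca20]{Sca} F. Scavia, \emph{Torsion classes in the equivariant Chow groups of algebraic tori}, arXiv:2001.06992.

\bibitem[Tat66]{Tate} J. Tate, \emph{The cohomology groups of tori in finite Galois extensions of number fields}, Nagoya Math. J. \textbf{27} (1966), 709--719.

\bibitem[Tho87]{Tho} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. \textbf{113}, Princeton Univ. Press, 1987, 539--563.

\end{thebibliography}

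\end{document}
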